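\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\dg}{^{\circ}}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\begin{document}
\title{The Exact Radius of Uniform Analyticity\\ for Matrix Models with Higher Order Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal domain in the theorem of Krajewski, Rivasseau and Sazonov on the complex matrix model with interaction $\lambda\Tr(MM^\dagger)^p$. For every $p\ge2$ and every half-opening between $\pi$ and $(p+1)\pi/2$, we determine the largest radius of a pacman domain in which the free energy is analytic and bounded for \emph{all} sizes $N\ge1$. These radii trace an explicit spiral. A new expansion converges up to the spiral, uniformly in $N$, and zeros of the partition function accumulate at each of its points.
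\end{abstract}

\section{Introduction}

The loop vertex expansion (LVE) \cite{Riv07} controls matrix integrals by sums over trees whose convergence does not deteriorate with the size $N$ of the matrix. Building on \cite{Riv17}, Krajewski, Rivasseau and Sazonov \cite{KRS} applied it to the interaction $\lambda\Tr(MM^\dagger)^p$. Write
\begin{equation}
P(\vartheta,\eta):=\{0<|\lambda|<\eta,\ |\arg\lambda|<\vartheta\}
\end{equation}
for a pacman domain on the Riemann surface of $\log\lambda$. Their theorem says that for each $\vartheta<\pi$ there is a small $\eta$ such that the free energy is analytic in $P(\vartheta,\eta)$ and bounded there uniformly in $N$. The closest related results are the following.

\begin{itemize}
\item The method extends to Hermitian and real symmetric matrices \cite{KRS2}. Cumulants are treated in cardioid domains, in \cite{GK} for $p=2$ and in \cite{Riv23} for general $p$.
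\item For $p=2$, a variational LVE has been proposed to reach large couplings \cite{Saz,Riv26}. We comment on its range after Theorem \ref{main}.
\item For the quartic Hermitian model, the large $N$ phase diagram at complex coupling is known \cite{BT,BGM}. Its boundaries are the breaking curves, on which a saddle point of the effective potential reaches the height of the eigenvalue support, a mechanism going back to David \cite{Dav}. For general complex potentials, large $N$ expansions are available under a one-cut hypothesis \cite{GKL}. These asymptotic results do not exclude zeros of the partition function at a given $N$.
\end{itemize}

In this paper we find, for every $p$, exactly which pairs $(\vartheta,\eta)$ with $\vartheta>\pi$ are allowed. Our main result, Theorem \ref{main}, shows that the free energy is analytic in $P(\vartheta,\eta)$ for all $N\ge1$ \emph{if and only if}
\begin{equation}\label{iff}
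\vartheta<\vartheta_p:=\tfrac{(p+1)\pi}{2}\qquad\text{and}\qquad\eta\le\rho_p(\vartheta),
\end{equation}
and that it is then bounded uniformly in $N$. The function $\rho_p$ is defined by one elementary equation. For $\vartheta<\pi$ every radius is allowed. This last fact is much softer, and we include it to complete the picture.

The difficulty is that no small parameter is left: $N$ may be $1$, and $\lambda$ may lie on the breaking curve. We replace the LVE by a linear integral equation. It comes from the Riemann--Hilbert problem for orthogonal polynomials \cite{FIK}, after opening lenses as in \cite{DZ}. We prove that its operator is a contraction, with a constant independent of $N$, $p$ and $\lambda$. Operator norm estimates were used by Bertola \cite{Ber} to exclude poles of Painlev\'e II transcendents. Here we gain the room we need by subtracting the constant $1/4$ from the jumps on the lenses and solving the constant problem exactly.

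Section II introduces the effective potential and the function $\rho_p$. Section III derives the expansion and states Theorem \ref{main}. Section IV contains the bounds, and Section V locates the zeros. Two appendices treat the Fuss--Catalan function and the principal sheet.

\section{Effective potential}

Fix an integer $p\ge2$ and put $q:=p-1$. For $\lambda\geq0$ and $M$ a complex $N\times N$ matrix, let
\begin{equation}
Z(\lambda,N):=\int dM\,dM^\dagger\,e^{-N\Tr\{MM^\dagger+\lambda(MM^\dagger)^p\}},\qquad F(\lambda,N):=\frac{\log Z(\lambda,N)}{N^2},
\end{equation}
normalized by $Z(0,N)=1$. In terms of the eigenvalues of $MM^\dagger$,
\begin{equation}\label{eig}
Z(\lambda,N)=c_N\int\prod_{i<j}(X_i-X_j)^2\prod_i e^{-N(X_i+\lambda X_i^p)}\,dX_i .
\end{equation}
Integrating along the ray $\arg X_i=-\arg\lambda/p$ continues $Z$ to the whole Riemann surface of $\log\lambda$. Rescaling the $X_i$ gives, wherever $Z\neq0$,
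\begin{equation}\label{SD}
1+p\lambda\partial_\lambda F=\tfrac1N\big\langle\textstyle\sum_iX_i\big\rangle .
\end{equation}
By complex conjugation we may assume $\arg\lambda\ge0$. The letter $K$ denotes constants independent of $N$. Numerical angles are often written in degrees.

Let $T_p$ be the Fuss--Catalan function, the solution of $T_p=1+zT_p^p$ analytic at $z=0$. Define
\begin{equation}
C_p:=p\binom{2p-1}{p},\qquad\lambda_c:=\frac{q^q}{p^pC_p},\qquad R:=T_p(-C_p\lambda).
\end{equation}
Until Appendix B we assume $0<|\lambda|<\lambda_c$. We use three affine functions of $R$,
\begin{equation}\label{abg}
a:=\frac{qR}{p},\qquad b:=1-a,\qquad\gamma:=q(R-1)=1-pb,\qquad\text{so that}\quad-\frac{\lambda}{\lambda_c}=\frac{\gamma}{a^p}.
\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{FC}
(a) $|\gamma|<1$, $|\gamma|\le e^{\Re\gamma-1}$ and $|2a-1|\le|a|^2$.

(b) $|\arg b|<45\dg$, $|b|\le2/3$, $|\Im b|\le0.213$ and $|\arg a|<21\dg$.

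(c) If $\Im a>0$ then $p\arg a<\arg\gamma<\pi$. If $\arg\lambda\ge0$ then $\arg\lambda+p\arg a\ge0$.
\end{lemma}

Put $X=4Rx$, so that the weight in \eqref{eig} becomes $w:=e^{-NV}$ with $V(x):=4Rx+\lambda(4Rx)^p$. For $x\notin[0,1]$ we use the coordinates
\begin{equation}
y:=x-1,\quad\sigma:=\log\frac yx,\quad u:=e^{\sigma/2},\quad S:=\log\frac{1+u}{1-u},\quad r:=\frac{u}{1-u^2}=\frac{\sinh S}2 .
\end{equation}
Thus $|\Im\sigma|<\pi$, $x=(1-u^2)^{-1}$, $\cosh S=2x-1$ and $dx=r^2d\sigma$. The points $x=1,\infty,0$ correspond to $\sigma=-\infty,0,+\infty$. With $x_s:=1+y(1-s^2)$ we define a polynomial $I$, the \emph{effective potential} $\phi$ and an auxiliary function $\Phi_a$:
\begin{equation}\label{phi}
I(x):=\int_0^1x_s^q\,ds,\qquad\phi:=4r\,[R+(1-R)I]-2S,\qquad\Phi_a:=2(a\sinh S-S).
\end{equation}

\begin{lemma}\label{pot}
The function $\phi+2S$ is an odd rational function of $u$ with poles only at $u=\pm1$. We have
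\begin{gather}
\phi'=4u\,[R+(1-R)pI],\qquad x\phi'=p(\phi-\Phi_a),\label{ode}\\
\phi=V-2\log x+\mathrm{const}+\frac{2m}{x}+O(x^{-2})\quad(x\to\infty),\qquad4Rm=\frac{R(2p-qR)}{p+1}.\label{inf}
\end{gather}
\end{lemma}
\begin{proof}
The first claim is clear. The substitution $v=us$ gives $rI=x^p\int_0^u(1-v^2)^qdv$. Since $u'=1/(2ux^2)$ and $S'=1/r$, we get $(4rI-2S)'=4puI$ and $(4r-2S)'=4u$, hence \eqref{ode}. Writing $\int_0^u=\int_0^1-\int_u^1$ gives, near infinity,
\[
4rI=\frac{4^p}{C_p}x^p-2\int_0^1\frac{t^q\,dt}{\sqrt{1-t/x}} .
\]
Together with $1-R=C_p\lambda R^p$, $4r=4x-2-\frac1{2x}+\dots$ and $S=\log4x-\frac1{2x}+\dots$, this yields \eqref{inf}.
\end{proof}

\subsection{The critical spiral}

By \eqref{ode}, a point $\zeta$ is a saddle of $\phi$ when $R=pI(\zeta)/(pI(\zeta)-1)$. The corresponding coupling and critical value are
\begin{equation}\label{spiral}
\lambda(\zeta):=-\frac{(pI(\zeta)-1)^{p-1}}{C_p\,(pI(\zeta))^p},\qquad
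\Phi(\zeta):=\frac{2qI(\zeta)}{pI(\zeta)-1}\sinh S(\zeta)-2S(\zeta).
\end{equation}
We have $\lambda(1)=-\lambda_c$, and we set $\arg\lambda(1)=\pi$.

\begin{lemma}\label{curve}
A branch $\cC$ of the curve $\Re\Phi=0$ leaves $\zeta=1$ in the direction $e^{-i\pi/5}$ and goes to infinity in the lower half-plane. Along $\cC$, $\arg\lambda(\zeta)$ increases strictly from $\pi$ to $\vartheta_p$, and $|\lambda(\zeta)|$ decreases strictly from $\lambda_c$ to $0$.
\end{lemma}

The proof is in Section \ref{secspiral}. We define $\rho_p$ on $[\pi,\vartheta_p)$ by
\begin{equation}
\rho_p(\arg\lambda(\zeta)):=|\lambda(\zeta)|,\qquad\zeta\in\cC,
\end{equation}
and put $\rho_p:=\lambda_c$ on $[0,\pi]$. Our expansion will converge in
\begin{equation}
\cD:=\{\,|\arg\lambda|<\vartheta_p,\quad0<|\lambda|<\lambda_c,\quad|\lambda|\le\rho_p(|\arg\lambda|)\,\}.
\end{equation}

\section{The Chain Expansion}

We use three contours in the $\sigma$-plane. Two of them are the \emph{lenses} $L_\pm:=\{\Im\sigma=\pm2\pi/3\}$. The third, $\Gamma$, joins $x=1$ to $x=\infty$ and depends on $\lambda$. We measure how far $\Gamma$ is from a half-line by the positive measure $d\varepsilon:=|d\sigma|-d\Re\sigma$. Call $\Gamma$ \emph{short} if it is piecewise smooth, starts from $\sigma=-\infty$ along the real axis, ends at $\sigma=0$, stays in $\{-\pi/3\le\Im\sigma\le0,\ \Re\sigma\le\log9\}$, and satisfies
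\begin{equation}\label{short}
\varepsilon(\Gamma)\le2.689,\qquad\varepsilon(\Gamma\cap\{\Re\sigma\le-\log9\})\le1.52 .
\end{equation}
The next two lemmas are proved in Section IV.

\begin{lemma}\label{lens}
For $|\lambda|<\lambda_c$ and all $N\ge1$ we have $|e^{N\phi}-\frac14|\le\frac34$ on $L_\pm$. Moreover $\Re\phi<0$ almost everywhere on $L_\pm$.
\end{lemma}

\begin{lemma}\label{tail}
For $\lambda\in\cD$ with $0\le\arg\lambda\le\vartheta<\vartheta_p$, the integration ray in the variable $x$ can be deformed into $[0,1]\cup\Gamma$, where $\Gamma$ is short and ends with a ray on which $w$ decays exponentially. On $\Gamma$ we have $\Re\phi\ge0$, and $\int_\Gamma e^{-\Re\phi}|dx|\le K(p,\vartheta)$.
\end{lemma}

Let $P$ be a polynomial of degree at most $N$, orthogonal for $w\,dx$ to all polynomials of degree at most $N-2$. Put
\begin{equation}
Q(x):=\frac1{2\pi i}\int_{[0,1]\cup\Gamma}\frac{P(x')w(x')}{x'-x}\,dx',\qquad\cE:=e^{N(\phi-V)/2},\qquad f:=P\cE,\qquad g:=Q/\cE .
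\end{equation}
By Lemma \ref{pot}, $\cE$ is a holomorphic non-vanishing function of $u$ on the sphere minus $\{\pm1\}$, and
\begin{equation}\label{Eprop}
\cE(u)\cE(-u)=w,\qquad\cE(-u)=e^{-N\phi}\cE(u),\qquad\cE=c\,x^{-N}\big(1+Nm/x+\dots\big)\quad(u\to1).
\end{equation}
Orthogonality gives $Q=\mathrm{const}\cdot x^{-N}+O(x^{-N-1})$, uniformly up to the contour. So $f$ and $g$ have limits $f_\infty$ and $g_\infty$ at $\sigma=0$.

The jump of $Q$ is $Pw$. Hence $g$ jumps by $e^{-N\phi}f$ from the lower to the upper side of $\Gamma$. Continuing $Q$ through $(0,1)$ extends $g$ to $|\Im\sigma|\le4\pi/3$. Since $\sigma\to\sigma\pm2\pi i$ changes the sign of $u$, \eqref{Eprop} gives
\begin{equation}\label{mono}
g(\sigma\mp2\pi i)=e^{N\phi}g(\sigma)\mp f(\sigma),\qquad\sigma\in L_\pm .
\end{equation}
The function $Q$ is bounded near $x=1$ and at most logarithmic near $x=0$. Therefore
\[
A:=r\,(f-f_\infty),\qquad B:=r\,(g-g_\infty)
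\]
are bounded and decay exponentially as $\Re\sigma\to\pm\infty$. We associate to them the \emph{sources} $j=(j_+,j_-,j_0)$, where $j_0$ is the jump of $B$ across $\Gamma$ and
\begin{equation}
j_\pm(\sigma):=\pm A(\sigma)-B(\sigma\mp2\pi i)-\tfrac14B(\sigma),\qquad\sigma\in L_\pm .
\end{equation}

The sources determine $A$ and $B$. Let $\hat h(k):=\int h(\sigma)e^{-ik\sigma}d\sigma$, integrated along the contour that carries $h$, and let $\hat B_\pm$ be the transforms of $B$ along $L_\pm$. With $t:=e^{2\pi k/3}$, Cauchy's theorem gives $\hat j_0=\hat B_+-\hat B_-$ and $\hat j_\pm=\pm\hat A-t^{\pm3}\hat B_\mp-\frac14\hat B_\pm$. With $D:=t^3+t^{-3}+\frac12$, the solution of this system is
\begin{equation}\label{four}
\begin{aligned}
D\hat B_\pm&=-\hat j_+-\hat j_-\pm(t^{\pm3}+\tfrac14)\hat j_0,\\
D\hat A&=(t^{-3}+\tfrac14)\hat j_+-(t^3+\tfrac14)\hat j_--\tfrac{15}{16}\hat j_0 .
\end{aligned}
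\end{equation}
We use \eqref{four} to define $A[j]$ and $B[j]$ for every $j$ in $L^2(L_+)\oplus L^2(L_-)\oplus L^2(\Gamma)$, with the norm
\[
\|j\|^2:=\tfrac43\big(\|j_+\|^2+\|j_-\|^2\big)+\|j_0\|^2 .
\]
Let $Gj:=(B[j]|_{L_+},B[j]|_{L_-},A[j]|_\Gamma)$, and let $W$ be multiplication by $(e^{N\phi}-\frac14,\,e^{N\phi}-\frac14,\,e^{-N\phi})$. Since $r(\sigma\pm2\pi i)=-r(\sigma)$, the jump relation and \eqref{mono} become
\begin{equation}\label{eqn}
j=WGj+f_\infty\,\big(-r,\;r,\;re^{-N\phi}\big)+g_\infty\,\big((e^{N\phi}-1)r,\;(e^{N\phi}-1)r,\;0\big).
\end{equation}

Now suppose $Z\ne0$. By Heine's formula the monic orthogonal polynomial of degree $N$ is $P_N=\langle\prod_i(x-x_i)\rangle$. For $P=P_N/c$ we have $f_\infty=1$, $g_\infty=0$ and $A(0)=Nm-\langle\sum_ix_i\rangle$. Iterating \eqref{eqn} and using \eqref{SD}, we obtain a sum over chains of propagators $G$ and vertices $W$:
\begin{equation}\label{chain}
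1+p\lambda\partial_\lambda F=\frac{R(2p-qR)}{p+1}-\frac{4R}{N}\sum_{n\ge0}\cA_n,\qquad\cA_n:=A\big[(WG)^n(-r,r,re^{-N\phi})\big](0).
\end{equation}
The first term is the planar value.

\begin{theorem}\label{main}
Let $p\ge2$.

(i) For every $N\ge1$, $Z(\lambda,N)$ has no zero in $\cD$. There is an absolute constant $\kappa<1$ such that, for each $\vartheta<\vartheta_p$ and some $K=K(p,\vartheta)$, the expansion \eqref{chain} holds with
\[
|\cA_n|\le K\kappa^n\quad\text{and}\quad|F(\lambda,N)|\le K\qquad\text{for all }N\ge1,\ \lambda\in\cD,\ |\arg\lambda|\le\vartheta .
\]

(ii) Let $\pi\le\vartheta<\vartheta_p$. Every neighborhood of $\rho_p(\vartheta)e^{\pm i\vartheta}$ contains a zero of $Z(\cdot,N)$ for all large $N$.

(iii) For every $N\ge1$, $Z(\lambda,N)$ has no zero with $|\arg\lambda|<\pi$. For $\vartheta<\pi$ and any $\eta$, $F$ is bounded in $P(\vartheta,\eta)$ uniformly in $N$.
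\end{theorem}

Since $\rho_p$ is continuous and decreases to $0$, parts (i) and (ii) give the criterion \eqref{iff}.

Theorem 1 of \cite{Saz} states uniform analyticity for $p=2$ at every modulus in $|\arg\lambda|<3\pi/2$. By (ii), that statement cannot hold beyond $|\arg\lambda|=\pi$. This is visible already for $N=1$: then $Z=\sqrt\pi\,ze^{z^2}\operatorname{erfc}z$ with $z=1/(2\sqrt\lambda)$, which vanishes at $z\approx-1.35\pm1.99i$.

\section{Bounds on the Expansion}

\subsection{Operator Bound}

\begin{lemma}\label{op}
There are absolute constants $\kappa<1$ and $K$ with the following property. If $\Gamma$ is short and $W$ is any multiplier with $|W_\pm|\le\frac34$ and $|W_0|\le1$, then $\|WG\|\le\kappa$. Moreover $|A[j](\sigma)|\le K\|j\|$ for $-\pi/3\le\Im\sigma\le0$.
\end{lemma}
\begin{proof}
\emph{The lenses.} Put $T:=\log t$, $n:=(t^2+t^{-2})^{1/2}$ and
\[
j_1:=\frac{\hat j_++\hat j_-}{n},\quad j_2:=\frac{t^{-2}\hat j_+-t^2\hat j_-}{n},\quad J:=\frac{\hat j_0}{n},\quad\nu:=\frac{n^2}D,\quad\delta:=\frac{\sinh T\,(2-\cosh T)}{D}.
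\]
Norms of functions of $k$ are taken in $L^2(dk/2\pi)$. Plancherel's formula on $L_\pm$ carries the weight $t^{\mp2}$, so \eqref{four} gives
\begin{gather}
\|j_+\|^2+\|j_-\|^2=\|j_1\|^2+\|j_2\|^2,\qquad\|B\|^2_{L_+\cup L_-}=\|J\|^2+\|\nu j_1-\delta J\|^2,\notag\\
\hat A=\frac{j_2-\delta j_1}{n}-\frac{15}{16}\frac{\hat j_0}{D}.\label{Ahat}
\end{gather}
Comparing Taylor coefficients in $T$ shows $\nu\le\frac45$. We also have $\delta^2\le\frac1{90}$. Indeed, for $T\ge0$ the numerator of $\delta$ is at most $T$, while $D\ge\frac52+9T^2$. Where the numerator is negative, $D\ge8\cosh T\sinh^2T$ gives $|\delta|\le1/(8\sqrt3)$. Hence
\begin{equation}\label{CS}
|j_2-\delta j_1|^2\le\tfrac{37}{36}|j_2|^2+\tfrac{37}{90}|j_1|^2,\qquad\tfrac34|\nu j_1-\delta J|^2\le\tfrac45|j_1|^2+\tfrac1{48}|J|^2 .
\end{equation}

\emph{The kernels.} With $\mu:=\frac1\pi\arccos\frac14$, the inverse Fourier transforms of $n^{-2}$ and $\frac{15}{16D}$ are
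\[
k_1(\sigma)=\frac{3}{16\pi\cosh(3\sigma/8)},\qquad k_0(\sigma)=\frac{\sin\pi\mu}{4\pi}\,\frac{\sinh(\mu\sigma/2)}{\sinh(\sigma/2)} .
\]
For $s$ real and $|h|\le2\pi/3$ we have $|k_1(s+ih)|\le\frac3{16\pi}\sqrt{2/\cosh(3s/4)}$. For $|h|\le\pi/3$, the bounds $v^{-2}-\frac13\le\sinh^{-2}v\le v^{-2}$ give
\[
\frac{|k_0(s+ih)|^2}{k_0(s)^2}\le\frac{1+h^2/s^2}{1-\frac13\sin^2\frac h2+4s^{-2}\sin^2\frac h2}\le\max\Big(\frac{12}{11},\frac{\pi^2}9\Big)=\frac{\pi^2}{9}.
\]
Fix $\Lambda:=0.771$, which exceeds $\frac{37}{48}$. For $\sigma,\sigma'\in\Gamma$ and $s=\Re(\sigma-\sigma')$ we obtain
\[
\Lambda|k_1(\sigma-\bar\sigma')|+|k_0(\sigma-\sigma')|\le\cK(s):=\frac{3\Lambda}{16\pi}\sqrt{\frac2{\cosh(3s/4)}}+\frac\pi3k_0(s).
\]
This function satisfies $|\cK'|\le\frac38\cK$, because $|k_0'|\le\frac{1-\mu}2k_0$. Using $\int_{\mathbb R}\cosh^{-1/2}=B(\frac14,\frac12)<5.2442$ and $\int k_0=\frac38$, we find
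\[
\int_{\mathbb R}\cK<0.4551+0.3927<0.848,\qquad\cK\le\cK(0)<0.0651+0.0339=0.099 .
\]
Fix $s_0\in\mathbb R$ and let $\cK_*:=\max_{|s|\le\log9}\cK(s-s_0)$. The bound on $\cK'$ gives $\int_0^\infty\cK(s-s_0)ds\ge\frac83\,9^{-3/8}\cK_*\ge1.169\,\cK_*$. Let $\varepsilon_1$ and $\varepsilon_2$ be the two quantities in \eqref{short}. Since $|d\sigma|=d\Re\sigma+d\varepsilon$ and $\Gamma$ ends at $0$,
\begin{align}
\int_\Gamma\cK(\Re\sigma-s_0)|d\sigma|&\le0.848-1.169\,\cK_*+0.099\,\varepsilon_2+\cK_*(\varepsilon_1-\varepsilon_2)\notag\\
&\le0.848+0.099\max(\varepsilon_2,\ \varepsilon_1-1.169)<0.999 .\label{schur}
\end{align}

\emph{The Schur test.} Let $M_1(\sigma):=\int_\Gamma|k_1(\sigma-\bar\sigma')||d\sigma'|$ and $M_0(\sigma):=\int_\Gamma|k_0(\sigma-\sigma')||d\sigma'|$. By \eqref{schur}, $\Lambda M_1+M_0\le0.999$. For any $h\in L^2(\Gamma)$ we have $\|\hat h/n\|^2\le\int_\Gamma|h|^2M_1$. Apply this to $h$ and to $j_0$. Then \eqref{Ahat} gives
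\begin{align*}
2\Big|\int_\Gamma Ah\,d\sigma\Big|&\le\Lambda^{-1}\|j_2-\delta j_1\|^2+\Lambda\|\hat h/n\|^2+\int_\Gamma(|h|^2+|j_0|^2)M_0\\
&\le\Lambda^{-1}\|j_2-\delta j_1\|^2-\Lambda\|J\|^2+0.999\,(\|h\|^2+\|j_0\|^2).
\end{align*}
So $A\in L^2(\Gamma)$. Choose $h\,d\sigma=\bar A\,|d\sigma|$, add $\frac34\|B\|^2$, and use \eqref{CS}:
\[
\tfrac34\|B\|^2+\|A\|^2\le\Big(\frac{37}{90\Lambda}+\frac45\Big)\|j_1\|^2+\frac{37}{36\Lambda}\|j_2\|^2+\Big(\frac{37}{48}-\Lambda\Big)\|J\|^2+0.999\,\|j_0\|^2 .
\]
As $\Lambda>\frac{37}{48}$, the first two coefficients are less than $\frac43$ and the third is negative. The left side dominates $\|WGj\|^2$, which proves the first claim. The second follows from \eqref{Ahat}, \eqref{schur} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Lens Bound}

We prove Lemma \ref{lens}. By conjugation it is enough to treat $L_+$. There $u=te^{i\pi/3}$ with $t>0$, and $\chi:=\arg x$ increases from $0$ to $60\dg$. We have $y=\frac2{\sqrt3}\sin\chi\;e^{i(120\dg+\chi)}$, $t^2=\sin\chi/\sin(60\dg-\chi)$, $|x|^{-2}=1+t^2+t^4$ and $t\,\partial_t\log x=2y$. From \eqref{phi},
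\begin{equation}
-\phi=Y-\tfrac83t^3x^2z,\quad Y:=2S-4r=\int_0^t8t^2x^2dt,\quad z:=\frac3{2q}\sum_{l=0}^{q-1}\int_0^1(1-s^2)\,\gamma x_s^l\,ds .
\end{equation}

The set $\cT:=\{e^{-v}:|\arg v|\le60\dg\}\cup\{|z|\le1/e\}$ is stable under products. It contains $x_s$, since $-\log x_s=\int_{s^2}^1\frac{-u^2}{1-u^2v}dv$ and the integrand has argument in $[-60\dg,0]$. It also contains $\gamma$. Indeed, if $\gamma=e^{-s+i\omega}$ with $s<1$ and $|\omega|\le\pi$, Lemma \ref{FC}(a) gives $\cos\omega\ge(1-s)e^s\ge1-s^2\ge\cos\frac{\pi s}2$. Hence $z$ lies in the convex hull of $\cT$, and $\Re(e^{i\omega}z)\le H(\omega):=\max_{\cT}\Re(e^{i\omega}\,\cdot\,)$. Explicitly,
\[
H(\omega)=\cos\omega\quad(|\omega|\le30\dg),\qquad H(\omega)=\max\Big(\frac1e,\ \frac{\sqrt3}2e^{-(\omega-\pi/6)/\sqrt3}\Big)\quad(30\dg\le\omega\le180\dg).
\]
In particular $H\le0.551$ for $\omega\ge75\dg$, and $H\le0.474$ for $\omega\ge90\dg$. Put $\Theta:=\frac83t^3|x|^2$. We distinguish three ranges.

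\begin{itemize}
\item \emph{If $2\chi\le75\dg$, then $|\arg(-\phi)|\le75\dg$.} With $\omega=2\chi\pm15\dg$, we must show that $\Re(e^{\pm i15\dg}Y)-\Theta H(\omega)\ge0$. This function vanishes at $t=0$, and its derivative is $8t^2|x|^2$ times
\[
\cos\omega-H\,(1+\tfrac43\Re y)-\tfrac43H'\Im y .
\]
For $|\omega|\le30\dg$ this equals $-\frac43\Re(e^{i\omega}y)\ge0$. For $\omega\ge30\dg$ it equals $\cos\omega-\frac H9(5-8\sin(2\chi-30\dg))$. This is nonnegative because $\cos\omega\ge0$, $H\le1$, and
\[
\cos(2\chi+15\dg)+\tfrac89\sin(2\chi-30\dg)\ge\tfrac59\qquad\text{for }15\dg\le2\chi\le75\dg .
\]
The last sinusoid exceeds $0.62$ at both ends of the interval, so it is concave in between.

\item \emph{If $2\chi\ge75\dg$ and $t\le3$, then $\Re(-\phi)\ge\log2$.} Here $t>5/4$. The function
\[
\Re Y=\log\frac{1+t+t^2}{1-t+t^2}+\frac{2t(t^2-1)}{1+t^2+t^4}
\]
increases until $2\chi=90\dg$ and then decreases. At $t=\frac54,\frac52,3$ it exceeds $1.347$, $1.285$, $1.146$. Also $\Theta\le1.083$ always, and $\Theta\le0.9$ for $t\ge\frac52$. So $\Re Y-\Theta H(2\chi)$ is at least $1.347-1.083\cdot0.551$ up to $2\chi=90\dg$, then at least $1.285-1.083\cdot0.474$ up to $t=\frac52$, then at least $1.146-0.9\cdot0.474$. All three numbers exceed $0.71$.

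\item \emph{If $t\ge3$, then $|\arg(-\phi-2\pi i)|\le75\dg$.} The series in $1/u$ gives $|Y-2\pi i-8/u|\le\frac{16}3t^{-3}/(1-t^{-2})\le\frac2{3t}$. Since $2\chi-15\dg\ge90\dg$ and $\Theta\le\frac8{3t}$,
\[
t\,\Re\big(e^{\pm i15\dg}(-\phi-2\pi i)\big)\ge8\cos75\dg-\tfrac23-\tfrac83\cdot0.474>0 .
\]
\end{itemize}

Thus $e^{N\phi}=e^{-s+i\omega}$, with either $s\ge\log2$ or $|\omega|\le s\tan75\dg$. In the first case the lemma is clear. In the second we need $2e^{-s}-e^s\le\cos\omega$. The third derivative of the left side is at most $-2\sqrt2$, so
\[
2e^{-s}-e^s\le1-3s+\tfrac12s^2-0.47s^3\le1-2.86\,s\le1-\tfrac34|\omega|\le\cos\omega .
\]
Finally, $\Re\phi$ is real analytic, nonpositive and not identically zero on $L_+$, so it is negative almost everywhere. \qed

\subsection{The Contour}

By \eqref{ode}, along every ray from $x=0$,
\begin{equation}\label{radial}
\frac{\partial}{\partial\log|x|}\big(|x|^{-p}\Re\phi\big)=-p\,|x|^{-p}\,\Re\Phi_a .
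\end{equation}
This suggests following the zero set of $\Re\Phi_a$. Write $\alpha:=-\arg u$ and $\theta:=-\arg x$, so that $-\arg y=2\alpha+\theta$. Let $\cZ$ be the zero set of $\Re\Phi_a$ in the sector $0\le\alpha\le30\dg$, and put
\[
\Psi:=\tfrac12x\Phi_a'=(a\cosh S-1)/u .
\]

\begin{lemma}\label{level}
The set $\cZ$ is a smooth arc from a point $x_0>1$ to infinity. On it $2\alpha+\theta<111\dg$ and $-90\dg<\arg\Psi<33\dg$. Along it, $\theta$ increases strictly from $0$ to $\frac\pi2+\arg a$, and $\alpha$ first increases and then decreases. We have $\Re\Phi_a<0$ on $(1,x_0)$, and $\Re\Phi_a>0$ at $tx$ for $x\in\cZ$ and $t>1$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that in the sector, $\Re\Phi_a\ge0$ implies
\begin{equation}\label{loc}
\alpha<30\dg,\qquad2\alpha+\theta<111\dg,\qquad|b|<\sqrt3\,|y| .
\end{equation}
Put $\beta:=\alpha+\theta=-\arg r$ and $\xi:=\Re S>0$. The law of sines in the triangle $(0,1,x)$, with $\cosh\xi=|x|+|y|$, gives $\sin\beta=\sin\alpha\cosh\xi$ and $|\sinh S|=\sinh\xi/\cos\alpha$. So our hypothesis reads $|a|\cos(\beta-\arg a)\ge\xi\cos\alpha/\sinh\xi$. In particular $\beta<111\dg$.

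If $\beta\ge45\dg$, then $\cosh\xi\ge\sqrt2$ and $\xi\coth\xi\ge1.246$. Therefore
\[
|a|\cos(\beta-\arg a)\sin\beta\ge\sin\alpha\cos\alpha\;\xi\coth\xi\ge1.07\sin\alpha .
\]
The left side is at most $\cos(\beta-\arg a)$, so $\alpha+\beta\le90\dg+\arg a<111\dg$. By Lemma \ref{FC}(b) it is also at most $\frac12(|a|+|\Im a|)\le0.52$, so $\alpha<30\dg$.

If $\beta\le60\dg$, we use
\[
\tfrac12\Phi_a=\sinh S\,\Big(\int_0^1(1-s^2)\frac{y}{x_s}\,ds-b\Big).
\]
Here $|x_s|\ge1$, and $e^{-i\beta}y/x_s$ has argument in $[-150\dg,-3\alpha]$. Hence
\begin{equation}\label{small}
|b|\cos(|\arg b|+\beta)\le\tfrac23|y|\cos3\alpha .
\end{equation}
For $\beta<45\dg$ the left side is positive, so again $\alpha<30\dg$, and $\alpha+\beta<75\dg$.

Suppose finally that $|y|\le|b|/\sqrt3$. Then $\theta$ is acute and $\sin\theta=|y|\sin2\alpha\le|b|/2\le\frac13$, so \eqref{small} applies. Also $|\arg b|+\theta\le54\dg$. For $|b|\le0.31$ this follows from $|\arg b|<45\dg$. For $0.31\le|b|\le\frac23$ it follows by checking the convex function $\arcsin(0.213/|b|)+\arcsin(|b|/2)$ at both ends. With $v:=30\dg-\alpha$, \eqref{small} now gives
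\[
\sin(v+6\dg)\le0.385\sin3v\le1.155\sin v\le\sin v+0.078 .
\]
This is false, since $\sin(v+6\dg)-\sin v\ge\sin36\dg-\sin30\dg>0.087$. So \eqref{loc} holds.

\emph{Step 2.} By \eqref{loc}, $\cZ$ avoids the edge $\alpha=30\dg$, the negative axis, and neighborhoods of $x=0$ and $x=1$. On $x>1$, the function $\Re\Phi_a$ vanishes only where $\Re a=S/\sinh S$. This defines $x_0$, and there $\Re\Psi>0$. Near infinity $\Phi_a=4ax-2\log x+O(1)$. So exactly one branch of $\cZ$ enters the sector at $x_0$, and exactly one at infinity. The zero set of a nonconstant harmonic function has no loops and no interior endpoints. Hence $\cZ$ is one arc, and $\Psi\ne0$ on it.

\emph{Step 3.} At $x_0$, write $a=a_1+ia_2$ and $s:=1/a_1-1>0$. From $\sinh S/S\le(2+\cosh S)/3$ we get $\cosh S\ge1+3s$. From $|2a-1|\le|a|^2$ and $a_2^2\le0.05$ we get $a_2^2(3.95-2a_1^2)\le(1-a_1)^2(a_1^2+2a_1-1)$. Therefore
\[
\tan^2\arg\Psi=\frac{a_2^2}{(a_1-1/\cosh S)^2}\le\frac{(1+3s)^2(2-s^2)}{4\,(3.95(1+s)^2-2)}\le0.42<\tan^233\dg .
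\]
The second inequality is $(1.276+9s^4)+(1.272s+6s^3)\ge10.364\,s^2$, which follows from the arithmetic-geometric mean inequality in each bracket.

Parametrize $\cZ$ by $\tau:=-\frac12\Im\Phi_a$, so that $d\log x=-i\,d\tau/\Psi$. Since $x\Psi'=\Psi+(1+\frac b{2y})/u$,
\[
\frac{d\arg\Psi}{d\tau}=-\Re\frac1\Psi-\Re\frac{1+b/(2y)}{u\Psi^2}.
\]
By \eqref{loc}, $b/(2y)$ has modulus less than $\sqrt3/2$ and argument in $(-45\dg,156\dg)$. So $(1+\frac b{2y})/u$ has argument in $(-22.5\dg,90\dg)$. The derivative is thus negative when $\arg\Psi=33\dg$ and positive when $\arg\Psi=-90\dg$, and neither value is ever reached. In particular $\Re\Psi>0$. Hence $\theta$ increases strictly, and each ray from $0$ crosses $\cZ$ at most once, with $\Re\Phi_a$ increasing. Beyond the crossing, $\alpha$ does not increase along the ray, so the ray stays in the sector.

\emph{Step 4.} We have $d\Phi_a/du=4((1+a)u^2-b)/(1-u^2)^2$. On a ray $\alpha=\mathrm{const}>0$, the derivative of $\Re\Phi_a$ in $|u|$ therefore has the sign of a cubic polynomial in $|u|^2$. As $\Re\Phi_a\to0$ at both ends of this ray, Rolle's theorem allows at most two zeros. Since $\alpha\to0$ at both ends of $\cZ$, it first increases and then decreases.
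\end{proof}

For $0\le\arg\lambda<\vartheta_p$ put
\[
\theta_\infty:=\max\Big(0,\ \frac{\arg\lambda-\pi/2}{p}+\arg a\Big)<\frac\pi2+\arg a .
\]
We define $\Gamma$ in three pieces: the segment $[1,x_0]$, the arc of $\cZ$ up to $\theta=\theta_\infty$, and the ray $\theta=\theta_\infty$ from there to infinity. By Lemma \ref{FC}(c), on this ray $\lambda(4Rx)^p$ has argument in $[0,\pi/2]$. Also $\Re(Rx)>0$ there. So $\Re V$ grows at least linearly between this ray and the original one, and the deformation is legitimate.

\emph{The contour $\Gamma$ is short.} Along it, $-\Im\sigma=2\alpha\in[0,\pi/3]$ first increases and then decreases, and $2\alpha+\theta<111\dg$. Hence $|u|^2=\sin\theta/\sin(2\alpha+\theta)\le1/\sin111\dg<9$. Let $\varphi:=\arg d\sigma$, so that $d\varepsilon=\tan\frac{|\varphi|}2\,|d(2\alpha)|$. Since $d\sigma=d\log x/y$, Lemma \ref{level} gives
\[
2\alpha-123\dg\le\varphi\le2\alpha+\theta .
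\]
The part where $\alpha$ increases contributes at most
\[
\int_0^{\pi/3}\tan\frac{123\dg-s}2\,ds=2\log\frac{\cos31.5\dg}{\cos61.5\dg}<1.162 .
\]
The part where $\alpha$ decreases contributes at most $\frac\pi3\tan55.5\dg<1.524$. In the region $\Re\sigma\le-\log9$ we have $\theta\le\arcsin\frac19<6.4\dg$, so there it contributes at most $2\log(\cos3.2\dg/\cos33.2\dg)<0.354$. This proves \eqref{short}.

\emph{Positivity on the two straight pieces.} By \eqref{radial}, $|x|^{-p}\Re\phi$ increases from $0$ along $[1,x_0]$. Along the final ray it decreases strictly, to a nonnegative limit. So $\Re\phi>0$ on $(1,x_0]$ and on the closed final ray. Only the arc of $\cZ$ remains.

\subsection{The Spiral and Positivity on the Contour}\label{secspiral}

\begin{proof}[Proof of Lemma \ref{curve}]
Let $\cQ$ be the set of $\zeta$ which, for some $0<|\lambda|<\lambda_c$, lie on $\cZ$ and satisfy $\phi'(\zeta)=0$. Then $\lambda=\lambda(\zeta)$ as a complex number, and $\phi(\zeta)=\Phi_a(\zeta)=\Phi(\zeta)$. Since $\Re\phi(x_0)>0$, the point $\zeta$ is not real. By \eqref{ode},
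\begin{equation}\label{second}
\zeta^2\phi''(\zeta)=-2p\Psi\ne0,
\end{equation}
so $I'(\zeta)\ne0$. At a saddle, $d\Phi=\partial_R\phi\,dR=4r(1-I)\,dR$ and $I=R/(p(R-1))$. Also $d\log\lambda=\frac{p-qR}{R(R-1)}dR$. Hence
\begin{equation}\label{dPhi}
d\Phi=-\tfrac2q\,a\sinh S\;d\log\lambda\ne0 .
\end{equation}
The conditions $|\gamma|<1$ and $|\lambda|<\lambda_c$ are open, and they characterize the branch $R=T_p(-C_p\lambda)$ (Appendix A). So $\cQ$ is locally the smooth curve $\Re\Phi=0$.

We claim that $\theta>\arg a$ on $\cQ$. Otherwise $0<\theta\le\arg a$, and Lemma \ref{FC}(c) gives $q\theta<\arg\gamma-\arg a<\pi$. But $I(\zeta)=a/\gamma$, while the definition of $I$ shows $\arg I(\zeta)\in[-q\theta,0]$. This is a contradiction.

Since $\Re(a\sinh S)=\Re S>0$, the claim shows that $a\sinh S$ has argument in $(-90\dg,0)$. Orient $\cQ$ by decreasing $\Im\Phi$. By \eqref{dPhi}, $\arg\lambda$ then increases strictly and $|\lambda|$ decreases strictly.

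Follow a component of $\cQ$ forward. Then $|\lambda|$ stays away from $\lambda_c$, so by \eqref{loc} any finite accumulation point would again belong to $\cQ$. Therefore the component goes to infinity. There $\Phi=\frac{4q}p\zeta-2\log\zeta+O(1)$, and $\Re\Phi=0$ has a single branch in the lower half-plane. So $\cQ$ has at most one component.

Near $\zeta=1$ we have
\[
\Phi\sim\tfrac{32p}{45}\,y^{5/2},\qquad1-\gamma\sim\tfrac{2p}3\,y,\qquad\log(-\lambda/\lambda_c)\sim-\tfrac{2pq}9\,y^2 .
\]
On the branch $\arg y\to-\pi/5$ this gives $|\gamma|<1$, $|\lambda|<\lambda_c$ and $\alpha\to18\dg$. That branch therefore lies in $\cQ$, and $\cQ=\cC$.

Put $\omega(\zeta):=\arg\lambda(\zeta)+p\arg a-p\theta$, which starts at $\pi$. By \eqref{radial}, along the ray issued from $\zeta\in\cC$, the function $|x|^{-p}\Re\phi$ decreases strictly from $0$ to $|\lambda||4R|^p\cos\omega$. By continuity,
\begin{equation}\label{omega}
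\pi/2<\omega(\zeta)<3\pi/2\qquad\text{on }\cC .
\end{equation}
At infinity, $\lambda(\zeta)\sim-1/(p(4\zeta)^q)$, $\theta\to\pi/2$ and $\arg a\to0$. So $\omega\to\pi/2$ modulo $2\pi$, and \eqref{omega} forces $\arg\lambda\to\vartheta_p$.
\end{proof}

The same expansions give the behavior of the radius at both ends. As $\epsilon\downarrow0$,
\begin{equation}
\log\frac{\rho_p(\pi+\epsilon)}{\lambda_c}\sim-\epsilon\tan\frac\pi{10},\qquad\rho_p(\vartheta_p-\epsilon)\sim\frac1p\Big(\frac{\epsilon}{2p\log(1/\epsilon)}\Big)^{p-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $\lambda\in\cD$, and suppose that $\Re\phi\ge0$ on $\Gamma$, with equality at some $\zeta\ne1$. Then $\zeta\in\cZ$ and $0<\theta(\zeta)<\theta_\infty$. At $\zeta$ the derivative of $\Re\phi$ vanishes along $\cZ$, and also along the ray, by \eqref{radial}. These two directions are transverse, so $\phi'(\zeta)=0$ and $\zeta\in\cC$.

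Thus $\arg\lambda=\arg\lambda(\zeta)+2\pi l$ for an integer $l$. The inequality $\theta(\zeta)<\theta_\infty$ reads $\omega(\zeta)+2\pi l>\pi/2$, so $l\ge0$ by \eqref{omega}. Then $|\lambda|=\rho_p(\arg\lambda-2\pi l)\ge\rho_p(\arg\lambda)$. As $\lambda\in\cD$, this forces $l=0$ and $|\lambda|=\rho_p(\arg\lambda)$.

Now consider the connected set $\{0\le\arg\lambda<\vartheta_p,\ 0<|\lambda|<\rho_p(\arg\lambda)\}$. The compact arc $\Gamma\cap\cZ$ depends continuously on $\lambda$. The property that $\Re\phi>0$ on this arc is open. It is closed by what precedes, and it holds for $\lambda>0$, where $\theta_\infty=0$. So it holds throughout. By continuity $\Re\phi\ge0$ on $\Gamma$ for all $\lambda\in\cD$. For $\lambda=\lambda(\zeta)$ on the spiral, \eqref{omega} shows that $\zeta\in\Gamma$, and $\zeta$ is the only zero of $\Re\phi$ on $\Gamma\setminus\{1\}$.

Finally let $\arg\lambda\le\vartheta<\vartheta_p$. Then $\Re(ax)\ge|x|/K$ on $\Gamma$. On $\cZ$ we have $\Re(ax)=O(\log(2+|x|))$, so the first two pieces of $\Gamma$ are uniformly bounded. They have uniformly bounded length in $x$, by \eqref{short} and $|dx|=|x|^2e^{\Re\sigma}|d\sigma|$. On the final ray, \eqref{inf} gives $\Re\phi\ge|x|/K-K$. This bounds the integral.
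\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

Let $\lambda\in\cD$. Lemmas \ref{lens}, \ref{tail} and \ref{op} give $\|WG\|\le\kappa$. Up to a nonzero factor, $Z$ is the Hankel determinant $\det(\int x^{k+l}w\,dx)_{0\le k,l<N}$. If it vanished, some $P\ne0$ of degree less than $N$ would be orthogonal to all polynomials of degree less than $N$. Then $f_\infty=g_\infty=0$, so \eqref{eqn} gives $j=0$. Hence $A=0$ and $P=0$, a contradiction.

The source in \eqref{chain} has norm at most $K$, because $\int_\Gamma|re^{-N\phi}|^2|d\sigma|=\int_\Gamma e^{-2N\Re\phi}|dx|$. Lemma \ref{op} gives $|\cA_n|\le K\kappa^n$ and justifies \eqref{chain}. In particular $|\lambda\partial_\lambda F|\le K$. For $\lambda>0$, Jensen's inequality and Wick's theorem give
\begin{equation}\label{jensen}
-p!\,\lambda\le F(\lambda,N)\le0 .
\end{equation}
Integrating along circles $|\lambda|=\mathrm{const}$ from the positive axis bounds $F$. \qed

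\section{Zeros along the Spiral}

We prove Theorem \ref{main}(ii). It is enough to treat $\lambda_0=\lambda(\zeta)$ with $\zeta\in\cC$, $\zeta\neq1$. The idea is to compare the model with a truncated one that does not see the saddle.

Let $U$ be a small disc centered at $\lambda_0$. Choose $x_1>1$ with $x_1<x_0$ for all $\lambda\in U$. Let $\chi$ be a smooth cutoff, with $0\le\chi\le1$, equal to $1$ near $[0,1]$ and vanishing beyond $x_1$. We mark with a tilde the objects built from the weight $\chi w$ on $[0,x_1]$. Section III applies to this weight for \emph{all} $\lambda\in U$, with the short contour $(-\infty,0)$ and the multiplier $W_0=\chi e^{-N\phi}$. Hence $\tilde P_N$ exists, it is holomorphic in $\lambda\in U$, and its coefficient of $x^{N-1}$ is $O(N)$.

Let $s_N(\lambda)$ be the coefficient of $x^{N-1}$ in $P_N-\tilde P_N$. Let $f$ correspond to $P=P_N/c$. For the truncated weight, let $\tilde f$ correspond to the polynomial $\tilde P$ of degree less than $N$ with $\tilde f_\infty=0$ and $\tilde g_\infty=1$. This normalization means $\int x^{N-1}\tilde P\chi w\,dx=-2\pi ic$. So $\int P\tilde P\chi w\,dx=-2\pi is_N$, while $\int P\tilde Pw\,dx=0$. For $\lambda\in U\cap\cD$ we obtain
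\begin{equation}\label{inst}
s_N=\frac1{2\pi i}\int_\Gamma(1-\chi)\,f\tilde f\,e^{-N\phi}\,dx .
\end{equation}
By Lemma \ref{op}, $f$ and $\tilde f$ are bounded on the support of $1-\chi$, uniformly in $N$. On a closed disc $U'$ close to $\lambda_0$ and interior to $\cD$, $\Re\phi$ has a positive lower bound on that support. Hence
\begin{equation}\label{expsmall}
|s_N|\le Ke^{-N/K}\qquad\text{on }U'.
\end{equation}

At $\lambda=\lambda_0$, as $N\to\infty$, the multiplier $W$ tends almost everywhere to $(-\frac14,-\frac14,0)$. Since $\|WG\|\le\kappa$, the solution of \eqref{eqn} converges in norm to the unique solution of the limiting equation. That equation says that $g$ has no jump and that $g(\sigma\mp2\pi i)=\mp f(\sigma)$. It is solved by
\[
f=f_\infty\cosh\tfrac\sigma4+ig_\infty\sinh\tfrac\sigma4,\qquad g=g_\infty\cosh\tfrac\sigma4-if_\infty\sinh\tfrac\sigma4 .
\]
The same holds for the truncated weight. So $f\tilde f\to\frac i2\sinh\frac\sigma2$ uniformly near $\zeta$, and this limit is not zero. On the support of $1-\chi$, $\Re\phi$ vanishes only at $\zeta$. There \eqref{second} gives $d^2\phi/d\tau^2=2p/\Psi$, which has positive real part. Laplace's method applied to \eqref{inst} yields
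\begin{equation}\label{big}
|s_N(\lambda_0)|\ge N^{-1/2}/K\qquad\text{for large }N .
\end{equation}

Suppose that $Z(\cdot,N)$ has no zero in $U$ for infinitely many $N$. Rotate the contour in \eqref{eig} by an angle $-\psi$, with $|\psi|<\pi/2$ and $|\arg\lambda-p\psi|\le\pi/2$ on $U$. This gives $|Z|\le(\cos\psi)^{-N^2}$, so $\Re F\le K$ on $U$. As $F(\lambda_0,N)$ is bounded, the Borel--Carath\'eodory inequality bounds $\partial_\lambda F$ on a smaller disc, which we may assume contains $U'$. By \eqref{SD}, $s_N$ is holomorphic and $O(N)$ on that disc. The two-constants theorem and \eqref{expsmall} then make $s_N(\lambda_0)$ exponentially small. This contradicts \eqref{big}. \qed

\section{Discussion and Conclusion}

Theorem \ref{main} gives the exact radius of uniform analyticity in every direction of the Riemann surface. It is infinite for $|\arg\lambda|<\pi$, equal to $\rho_p(|\arg\lambda|)$ for $\pi\le|\arg\lambda|<\vartheta_p$, and no ray beyond these directions can be reached by a pacman domain. The spiral is a large $N$ object, yet no zero enters the region $\cD$ that it bounds, at any finite $N$. Near $\lambda_c$ this is a finite $N$ counterpart of the absence of poles of the tritronqu\'ee solution of Painlev\'e I, conjectured by Dubrovin and proved in \cite{CHT}.

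We have not shown that the LVE itself converges in $\cD$: the convergent series here is \eqref{chain}. We have also not determined how far $F$ continues across the rays $\arg\lambda=\pm\pi$ at moduli larger than $\lambda_c$, a region that no admissible pacman domain meets. Rectangular matrices are not treated. For a fixed ratio of the two sizes, both edges of the spectrum are soft and the spiral should depend on that ratio.

\appendix
\section{Bounds on the Fuss--Catalan function}

We prove Lemma \ref{FC}. Put $\mu:=-\lambda/\lambda_c$. For $|\mu|<1$, Rouch\'e's theorem shows that $\gamma=\mu\,((q+\gamma)/p)^p$ has exactly one root in the unit disc. It is analytic in $\mu$ and vanishes at $\mu=0$, so it equals $q(R-1)$.

Assume that $b$ is not real; the real case follows by continuity. Let $h(t):=\log|1-tb|$ on $[0,p]$, so that $h<0$ for $t>0$. The second derivative $h''$ has the sign of $(\Im b^{-1})^2-(t-\Re b^{-1})^2$, and $(th'-h)'=th''$. So on $t\le\Re b^{-1}$, the function $th'-h$ changes sign at most once, from negative to positive. For larger $t$ it is positive, since $h'\ge0>h$. Thus $h(t)/t$ first decreases and then increases, one of the two phases being possibly empty.

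Now $|\gamma|<|a|^p$ says that $h(p)/p<h(1)$. It follows that $h(t)/t$ decreases on $(0,1]$, and
\[
\Re b^2=-h''(0)\ge0,\qquad h(2)\le2h(1),\qquad h(p)\le ph'(0).
\]
The last two inequalities are those of (a). As $\Re b>0$, the first gives $|\arg b|\le45\dg$, and this is strict by the open mapping theorem.

Write $\gamma=s+it$. Since $e^{2s}\le1+2s+(e^2-3)s^2$ for $s\le1$, part (a) gives $t^2\le e^{-2}(1-s)(1+3s)$. Hence $|t|\le0.425$, $|t|\le(1+s)/e$ and $|1-\gamma|\le\frac43$. With $p\geq 2$, $b=(1-\gamma)/p$ and $a=(q+\gamma)/p$, this proves (b).

The map $\mu\mapsto\gamma$ is injective, real on the real axis and increasing at $0$. So it preserves the sign of the imaginary part. On the upper half-disc, $\arg\mu=\arg\gamma-p\arg a$ by continuity, which gives the first part of (c). Finally $\arg\lambda+p\arg a$ is a continuous argument of $-\gamma$. It can vanish only if $a$ is real, hence only if $\arg\lambda=0$. For $\arg\lambda>0$ it is positive at small $|\lambda|$, hence everywhere. \qed

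\section{The principal sheet}

We prove Theorem \ref{main}(iii). For $N=1$, the absence of zeros follows from Bondesson's theory of generalized gamma convolutions \cite{Bon}. For general $N$ we use a discrete form of the complex Langevin idea \cite{Par}.

Let $\Omega:=\{\Im\lambda>0\}\cup(0,\infty)$ and $\Sigma:=\{X\ne0:-\pi/p<\arg X\le0\}$. Both are convex cones, and $X\mapsto X^{-p}$ maps $\Sigma$ onto $\Omega$. So for $\lambda\in\Omega$ and $h>0$, each of the maps
\[
X\mapsto e^hX,\qquad X\mapsto(X^{-1}+h)^{-1},\qquad X\mapsto(X^{-p}+p^2h\lambda)^{-1/p}
\]
preserves $\Sigma$. They are the time $h$ flows of the vector fields $X$, $-X^2$ and $-p\lambda X^{p+1}$. Call $\varphi_h$ their composition. Let $H$ be uniform on the sphere $\Tr H^2=N^2$ of Hermitian matrices, and put $E:=\exp(\sqrt{h/2N}\,H)$. On bounded symmetric functions of $(X_1,\dots,X_N)\in\Sigma^N$ define
\[
(\Pi_hO)(X):=\mathbb E\;O\big(\operatorname{spec}\,[E\operatorname{diag}(\varphi_h(X_i))E]\big).
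\]
The eigenvalues on the right have the form $\sum_i|v_i|^2\varphi_h(X_i)$ with $v\neq0$, so they lie in $\Sigma$. A symmetric holomorphic function of the eigenvalues is holomorphic in the matrix. Hence $\Pi_h$ preserves joint continuity in $(X,\lambda)$ and holomorphy in the interior.

Take $O_s:=\frac1N\sum_iX_i/(1+sX_i)$ with $s>0$, which is bounded and has positive real part. The function $\lambda\mapsto(\Pi_h^nO_s)(1,\dots,1)$ is continuous on $\Omega$, holomorphic inside, and real on $(0,\infty)$. By Schwarz reflection it extends to $|\arg\lambda|<\pi$, with positive real part.

For $\lambda>0$, $\Pi_h$ describes the eigenvalues of a Markov chain on positive matrices. Each step applies $\varphi_h$ and then the geodesic step $X\mapsto X^{1/2}E^2X^{1/2}$ of the complete metric $\Tr(X^{-1}dX)^2$. As $h\to0$ the steps become small, and their mean and covariance divided by $h$ converge locally uniformly to the coefficients of
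\[
\tfrac1N\Delta+(X-X^2-p\lambda X^{p+1})\cdot\nabla .
\]
This elliptic generator is reversible for the finite measure $e^{-N\Tr(X+\lambda X^p)}dX$, since the Riemannian volume is $\det X^{-N}dX$. On a complete connected manifold, such a diffusion does not explode and converges in law to the normalized measure \cite{Gri}. The convergence of the coefficients implies that the chain converges in law to the diffusion at each fixed time \cite[Section 11.2]{SV}.

Let $h\to0$ with $nh\to t$, then $t\to\infty$, then $s\to0$. For $\lambda>0$ our functions converge to $\frac1N\langle\sum_iX_i\rangle$. Holomorphic functions with positive real part form a normal family. By Vitali's theorem and \eqref{SD}, $1+p\lambda\partial_\lambda F$ therefore extends holomorphically to $|\arg\lambda|<\pi$, with positive real part. So $Z$ has no zero there.

On the positive axis this function takes values in $(0,1]$. By the Schwarz lemma in the strip $|\Im\log\lambda|<\pi$, it is bounded on $|\arg\lambda|\le\vartheta<\pi$ by a constant depending only on $\vartheta$. With \eqref{jensen} this gives $|F|\le p!\,|\lambda|+K(\vartheta)$. \qed

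\end{document}
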